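\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{propsurgery}{Proposition~\ref{prop:surgery}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\uprop}{u_{\rm prop}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hQ}{\widehat{Q}}

\title{A short proof of primality for theta-curves with proper rational unknotting number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Buck, O'Donnol, Moore and Taylor determined the composite $\theta$-curves of (proper rational) unknotting number one. We give a short proof of their theorem. Apart from classical facts about involutions, it quotes only the irreducibility of non-integral surgeries on knots in $S^3$.
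\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textbf{$\theta$-curve} is a tame graph in $S^3$ with two vertices and three edges, each running from one vertex to the other. It is \textbf{trivial} if it lies on an embedded sphere, and then we denote it by $\theta_0$. The \textbf{unknotting number} $u$ counts the crossing changes needed to reach $\theta_0$. Scharlemann proved that a knot with $u=1$ is prime \cite{Sch85}. Zhang \cite{Zha91} then deduced this in a page from the theorem of Gordon and Luecke that non-integral surgery on a knot in $S^3$ gives an irreducible manifold \cite{GL87}. We show that the same theorem, together with some counting in planar graphs, also settles the question for $\theta$-curves.

The statement is due to Baker, Buck, O'Donnol, Moore and Taylor. In it, primality refers both to the sum $\#_2$ along an edge and to the sum $\#_3$ at a vertex.

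\begin{theorem}[\cite{BBOMT}]\label{thm:main}
Suppose that a $\theta$-curve $\theta$ has $u(\theta)=1$ and is not prime. Then $\theta=\theta_0\#_2K$ for a prime knot $K$ with $u(K)=1$, and every unknotting crossing change can be isotoped into the ball containing the summand $K$.
\end{theorem}

We derive it from a statement about Dehn surgery, proved in Section~\ref{sec:surgery}.

\begin{propsurgery}
Let $J\cup k\subset S^3$ be a non-split two-component link with $J$ unknotted. Let $Y$ be the result of a non-integral surgery on $k$, with core $k^*$. Then any sphere in $Y$ that meets $J$ transversely in at most two points can be moved off $k^*$ by an isotopy of $Y$ fixing $J$.
\end{propsurgery}

All non-integral slopes are treated alike. The argument therefore applies unchanged to the \textbf{proper rational unknotting number} $\uprop$, which counts proper rational tangle replacements (Section~\ref{sec:rtr}) instead of crossing changes.

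\begin{theorem}[\cite{BBOMT}]\label{thm:proper}
Suppose that a $\theta$-curve $\theta$ has $\uprop(\theta)=1$ and is not prime. Then $\theta=\theta_0\#_2K$ for a prime knot $K$ with $\uprop(K)=1$, and every unknotting proper rational tangle replacement can be isotoped into the ball containing the summand $K$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:proper}]
Fix any crossing change or proper rational tangle replacement that unknots $\theta$. Section~\ref{sec:cover} associates to it a link $J\cup k\subset S^3$.

\noindent\textbf{Case 1.} The link is split. Then all the conclusions are given by Proposition~\ref{prop:split}.

\noindent\textbf{Case 2.} The link is not split. Then $\theta$ is prime by Proposition~\ref{prop:nonsplit}, contrary to hypothesis.
\end{proof}

\begin{remark}
The proof in \cite{BBOMT}, the only earlier one we know, also uses \cite{GL87}, through Zhang's argument. In addition it uses Scharlemann's theorem on reducible surgeries \cite{Sch90}, the Gordon--Luecke analysis of unknotting in the presence of essential Conway spheres \cite{GL06}, a study of the Eudave-Mu\~noz knots and tangles, and lower bounds for $u$ and $\uprop$ of the knot $10_{139}$. None of these is needed here, and we use no lemma of \cite{BBOMT}.
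\end{remark}

\subsection{Related work}
We claim no novelty for the statement of Proposition~\ref{prop:surgery}. For spheres missing $J$ it follows from \cite{Sch90}. For spheres meeting $J$ twice it is in essence the theorem on annuli with which Hayashi and Shimokawa proved the cabling conjecture for symmetric knots \cite{HS98}. The case of $1/n$ surgery on an unknot is due to Goodman-Strauss \cite{GS97} and Hayashi--Motegi \cite{HM97}, and has a short proof by Kent \cite{Ken04}.

Our proof is independent of these results, but borrows several ideas. Intersection graphs and Scharlemann cycles are used as in \cite{CGLS87}. The first step of Lemma~\ref{lem:onesign} reproves the $x$-face lemma of \cite{HM97}. Lemma~\ref{lem:twosigns} adapts the method of types, derived types and webs of Gordon and Luecke \cite{GL89,GL95}; see \cite{Gor97} for a survey and \cite{GW00} for a version with a disk and an annulus. Lemma~\ref{lem:odd} is a form of Parry's theorem \cite{Par90}, which we prove by a rounding argument familiar from the theory of totally unimodular matrices \cite[Chapter 19]{Schr86}.

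What we add is the reduction in Section~\ref{sec:proof} and two shortcuts. A single count of Scharlemann cycles rules out the relevant webs (Lemma~\ref{lem:onesign}). Applying Parry's theorem to a minimal part of the graph replaces the induction usually needed to find an innermost web (Lemma~\ref{lem:none}).

\section{Definitions and Conventions}
We work in the PL category. Isotopies of objects in $(S^3,\theta)$ are ambient and preserve $\theta$.

\subsection{Tangle Replacements and Sums}\label{sec:rtr}
A \textbf{2-strand tangle} is a ball with two disjoint properly embedded arcs. It is \textbf{rational} if the arcs can be isotoped simultaneously into the boundary. Its double branched cover is then a solid torus. The \textbf{distance} between two rational tangles with the same boundary is the intersection number of the meridians of their covers.

A \textbf{proper rational tangle replacement} takes a ball $\beta$ meeting $\theta$ in a rational tangle, and substitutes a different rational tangle that pairs the four endpoints in the same way. The distance is then even \cite{MZ21}, and so at least $2$. A crossing change is the case of distance $2$.

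A sphere meeting $\theta$ transversely in two points bounds a ball that meets $\theta$ in one arc. If the arc has knot type $K$, and straightening it gives $\theta_1$, we write $\theta=\theta_1\#_2K$. A sphere meeting each edge once gives a sum $\theta=\theta_1\#_3\theta_2$, where each $\theta_i$ is obtained by collapsing one side to a point. These sums are \textbf{essential} if $K$ is nontrivial, respectively if both $\theta_i$ are nontrivial. A nontrivial $\theta$-curve is \textbf{prime} if it is not an essential sum of either kind.

\subsection{The Double Branched Cover}\label{sec:cover}
Suppose that a proper rational tangle replacement in $\beta$ turns a nontrivial $\theta$ into a trivial $\theta'$. Since $\beta$ contains only two strands, some edge $e$ misses it. Let $\kappa\subset\theta$ and $\kappa'\subset\theta'$ be the knots formed by the other two edges.

As $\theta'$ is trivial, the double cover branched over $\kappa'$ is $S^3$, and the preimage of $e$ is an unknot $J$. The preimage of $\beta$ is a solid torus missing $J$; let $k$ be its core. The double cover $Y$ branched over $\kappa$ differs only over $\beta$. It is therefore obtained by surgery on $k$ (the Montesinos trick), and the surgery is non-integral because the distance is at least $2$. The preimage of $e$ in $Y$ is still $J$.

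\subsection{Preliminary Results}
We quote the following two theorems.

\begin{theorem}[Gordon--Luecke \cite{GL87}]\label{thm:GL}
Non-integral surgery on a knot in $S^3$ gives an irreducible manifold.
\end{theorem}

\begin{theorem}\label{thm:inv}\leavevmode
\begin{enumerate}
\item[(a)] \cite{Wal69} A knot whose double branched cover is $S^3$ is trivial.
\item[(b)] \cite{Lic81} A 2-strand tangle whose double branched cover is a solid torus is rational.
\item[(c)] \cite{KT80,MSY82} A compact orientable reducible $3$-manifold with an involution has a reducing sphere that is either disjoint from its image, or invariant and transverse to the fixed set.
\end{enumerate}
\end{theorem}

We also need two elementary lemmas. A \textbf{polygon} is a disk whose oriented boundary is divided into arcs, called alternately \textbf{corners} and \textbf{sides}. A \textbf{chord} is a properly embedded arc with both ends interior to corners. Cutting along disjoint chords gives smaller polygons, in which the chords are sides. A polygon is \textbf{colored} if its corners are divided into finitely many black and white intervals. As we follow the boundary, the color may change either inside a corner or across a side.

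\begin{lemma}\label{lem:chord}
Suppose that in a colored polygon every change from black to white occurs at an end of one of a family of disjoint chords, and that each of these chords has exactly one such end. Then one of the pieces into which the chords cut the polygon is monochromatic.
\end{lemma}

\begin{proof}
If there are $n$ chords, then there are $n+1$ pieces and $n$ changes from white to black. So some piece inherits no such change. Nor does it acquire one across a chord. Indeed, if its boundary enters a chord at the distinguished end then the preceding color is black, and if it leaves by that end then the following color is white. Thus the color of this piece never changes from white to black, and so never changes.
\end{proof}

\begin{lemma}[cf.\ \cite{Par90}]\label{lem:odd}
Let $R\subset\Z^n$ be a finite set such that $\Z^n/\langle R'\rangle$ is torsion free for every $R'\subset R$. Then some $w\in\Z^n$ with all entries odd satisfies $|r\cdot w|\le1$ for all $r\in R$.
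\end{lemma}

\begin{proof}
Let $h=(\frac12,\dots,\frac12)$. The inequalities $\lfloor r\cdot h\rfloor\le r\cdot x\le\lceil r\cdot h\rceil$, for $r\in R$, define a convex polyhedron containing $h$. A minimal nonempty face of it is an affine subspace, defined by equations $r\cdot x=b_r$ with $b_r\in\Z$ and $r$ in some $R'\subset R$. These equations have a real solution, so $r\mapsto b_r$ defines a homomorphism $\langle R'\rangle\to\Z$. It extends to $\Z^n$ because $\langle R'\rangle$ is a direct summand. Hence the face contains an integer point $z$, and we take $w=2(z-h)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:proper}}\label{sec:proof}
We keep the notation of Section~\ref{sec:cover}.

\subsection{Case 1: When $J\cup k$ is split.}

\begin{prop}\label{prop:split}
If $J\cup k$ is split, then $\theta=\theta_0\#_2K$ with $K$ prime. The replacement unknots $K$, and it takes place in a ball $W$ that meets $\theta$ in one knotted arc. Such a ball is unique up to isotopy.
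\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:inv}(c) to the exterior of $J\cup k$. Since $S^3$ contains no projective plane, the reducing sphere projects to a sphere that misses $e\cup\beta$ and meets $\theta'$ in zero or two points. Let $W$ be the ball it bounds away from $e$. As $\kappa'$ is trivial, $W\cap\theta'$ is empty or an unknotted arc, so the preimage of $W$ in $S^3$ consists of balls missing $J$. The reducing sphere bounds one of them, which must therefore contain $k$. Hence $\beta\subset W$.

Thus $W$ meets $\theta$ in one arc, and the replacement straightens it. So $\theta=\theta_0\#_2K$, where $K=\kappa$ is nontrivial and is unknotted by the replacement. The double branched cover $Y$ of $K$ is irreducible by Theorem~\ref{thm:GL}. As in \cite{Zha91,MZ21}, Theorem~\ref{thm:inv}(a) now shows that $K$ is prime.

Let $W'$ be any ball meeting $\theta$ in one knotted arc. Since $\theta'$ is trivial, the two edges missing $W$ bound a disk $D$ with interior disjoint from $\theta$, and the complement of $W$ is a regular neighborhood of $D$ in $(S^3,\theta)$. As $\bdry D$ is unknotted, the arc in $W'$ lies on the third edge. No sphere meets $\theta$ transversely in just one point. So a circle of $D\cap\bdry W'$ innermost in $D$ also bounds a disk in $\bdry W'-\theta$, and an isotopy removes it. We can therefore move $W'$ off $D$, and then into $W$. Since $K$ is prime, $\bdry W'$ is then parallel to $\bdry W$.
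\end{proof}

\subsection{Case 2: When $J\cup k$ is not split.}

\begin{prop}\label{prop:nonsplit}
If $J\cup k$ is not split, then $\theta$ is prime.
\end{prop}

\begin{proof}
Let a sphere $S$ express $\theta$ as a sum. A component $\hQ$ of its preimage in $Y$ is a sphere meeting $J$ at most twice. By Proposition~\ref{prop:surgery} we may isotope $k^*$ off $\hQ$ in $Y-J$. The side $B$ of $\hQ$ that misses $k^*$ survives when the surgery is undone, so $(B,B\cap J)$ embeds in $(S^3,J)$. As the link is not split, $B$ does not contain $J$. So $B$ is a ball, and $B\cap J$ is empty or an unknotted arc. We check that the sum is inessential.

Suppose that $S$ bounds a ball $W$ meeting $\theta$ in an arc of $\kappa$. Then $B$ is the double branched cover of $W$, so the arc is unknotted by Theorem~\ref{thm:inv}(a).

Suppose that $S$ bounds a ball $W$ meeting $\theta$ in an arc of $e$. Then $W$ has two lifts, one on each side of $\hQ$. One of them lies in $B$, so the arc is a summand of an unknot, and is unknotted.

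Suppose that $S$ gives $\theta=\theta_1\#_3\theta_2$, with $B$ lying over the side of $\theta_1$. The exterior of the edge $e$ in $\theta_1$ is a 2-strand tangle. Its double branched cover is the exterior of the unknotted arc $B\cap J$, a solid torus whose meridian meets the meridian of $J$ once. By Theorem~\ref{thm:inv}(b) the tangle is rational, and it has distance one from the tangle that surrounds $e$. It is therefore a row of half-twists, which can be undone by rotating a vertex about $e$. So $\theta_1$ is trivial.
\end{proof}

\section{Spheres and non-integral surgery}\label{sec:surgery}

In this section we prove Proposition~\ref{prop:surgery}. We first show that two spheres, one before the surgery and one after it, cannot meet in a certain way. The unknot $J$ enters only at the end.

Let $N$ be a tubular neighborhood of a knot $k\subset S^3$, with exterior $E$. Let $Y=E\cup N^*$ be the result of $m/\Delta$ surgery, where $\Delta\ge2$ and $\gcd(m,\Delta)=1$. Then $Y$ is irreducible and $|H_1(Y)|=|m|$. Consider spheres $\hP\subset S^3$ and $\hQ\subset Y$ meeting $N$ and $N^*$ in $p>0$ and $q>0$ meridian disks. Both spheres separate, so $p,q\ge2$. We take $P=\hP\cap E$ and $Q=\hQ\cap E$ to be transverse, with each circle of $\bdry P$ meeting each circle of $\bdry Q$ in exactly $\Delta$ points.

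The arcs of $P\cap Q$ are the edges of two graphs $G_P\subset\hP$ and $G_Q\subset\hQ$, whose vertices are the meridian disks. Each end of an edge lies on one vertex of each graph. In either graph we \textbf{label} it by the vertex of the other. Thus a circle of $\bdry Q$ runs $\Delta$ times along $k$, passing the $p$ labels in cyclic order each time, and likewise for $\bdry P$ and $k^*$.

Orient $k$, $P$ and $Q$, and give $\bdry P$ and $\bdry Q$ the boundary orientations. The \textbf{sign} of a vertex of $G_P$ is the sign with which $k$ crosses $\hP$ there. Vertices of the same sign see the labels in the same cyclic order. Since the surfaces are oriented, we have the \textbf{parity rule}:
\begin{center}
at the two ends of an edge, $\bdry Q$ crosses $P$ in opposite directions.
\end{center}

The \textbf{faces} of a graph are its complementary regions in the sphere; closed curves of $P\cap Q$ are ignored. By Euler's formula, a graph with $v$ vertices and $t$ edges has at least $t-v+2$ disk faces. We regard a disk face as a polygon, with edges as sides and with corners on the vertices. It is a \textbf{monogon} if it has one side. Any disk cut from $P$ or $Q$ by a single edge contains a monogon.

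\begin{defn}
The pair $(\hP,\hQ)$ is \textbf{admissible} if $G_P$ has no monogon, $G_Q$ has at most two monogons, and no closed curve of $P\cap Q$ bounds a disk in $P$.
\end{defn}

Fix a point $\infty\in\hP-G_P$. For a set $X$ of vertices of $G_P$, let $[X]$ be the subgraph consisting of $X$ and all edges with both ends in $X$. Let $d(X)$ be the number of edges with exactly one end in $X$. Connectedness and components of $X$ refer to $[X]$. We say that $X$ \textbf{encloses} a vertex not in $X$ if $[X]$ separates it from $\infty$. An \textbf{island} is a nonempty connected set that encloses no vertex.

We will twice use that a compact polyhedron in $S^3$ has torsion free first homology, by Alexander duality.

\subsection{Many edges leave an island of one sign.}

\begin{lemma}\label{lem:onesign}
For an admissible pair, an island $I$ whose vertices all have the same sign has $d(I)\ge2q$.
\end{lemma}

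\begin{proof}
Suppose that $d(I)<2q$, and let $v=|I|$. Some label occurs at most once among the ends at $I$ of the edges leaving $I$. Call it $0$, and number the labels modulo $q$ so that they increase along $\bdry P$ at the vertices of $I$. By the parity rule, no edge of $[I]$ has the same label at both ends. Call a disk face of $G_P$ a \textbf{Scharlemann face} on $[i,i+1]$ if all its corners lie on vertices of $I$ and run from $i$ to $i+1$.

\smallskip\noindent\textbf{Step 1.} \emph{There are at least $(\Delta-1)v$ Scharlemann faces.}

At least $\Delta v-1$ edges of $[I]$ have an end labeled $0$. With the vertices of $I$ they form a graph having at least $(\Delta-1)v$ disk faces that miss $\infty$. We find a Scharlemann face in each such face $f$.

As $I$ is an island, $f$ contains no vertex. So the edges of $G_P$ inside $f$ are chords belonging to $[I]$, and the label $0$ is interior to no corner of $f$. Each corner can thus be read as a subinterval of $[0,q]$. For $0\le i<q$, call a polygon cut from $f$ by edges of $G_P$ an \emph{$i$-polygon} if its corners lie in $[i,q]$ and each of its sides begins at $q$ or ends at $i$. Then $f$ is a $0$-polygon.

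Choose an $i$-polygon with $i$ maximal, and color $[i,i+1]$ black and the rest white. No side passes from black to white. Changes from black to white inside corners occur at the label $i+1$, and no edge joins two of these. Lemma~\ref{lem:chord} therefore gives a monochromatic piece. If it were white, its old sides would begin at $q$ and its new sides would end at $i+1$, making it an $(i+1)$-polygon. So it is black, and is a Scharlemann face on $[i,i+1]$.

\smallskip\noindent\textbf{Step 2.} \emph{All Scharlemann faces are on the same interval and have $|m|\ge2$ corners.}

Let $Z\subset Y$ be a compact connected polyhedron with $H_1(Z)$ finite and nonzero. Its regular neighborhood is bounded by spheres. Each of these bounds a ball in $Y$, and the ball cannot contain $Z$ because $H_1(Z)$ has torsion. Hence $\pi_1(Z)\cong\pi_1(Y)$.

Let $f$ be a Scharlemann face with $n$ corners. Then $n\ge2$ and the interior of $f$ misses $\hQ$, by admissibility. The corners all run in the same direction over the $1$-handle $H\subset N^*$ between two consecutive vertices of $G_Q$. So $Z=\hQ\cup H\cup f$ has fundamental group $\Z/n$. It follows that $\pi_1(Y)\cong\Z/n$ and $n=|m|$. If a Scharlemann face $f'$ used a different handle $H'$, then $Z\cup H'\cup f'$ would give $\pi_1(Y)\cong\Z/n*\Z/n$, a contradiction.

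\smallskip
Each interval $[i,i+1]$ occurs just $\Delta v$ times at the vertices of $I$. The two steps therefore give $|m|(\Delta-1)\le\Delta$. This forces $|m|=\Delta=2$, but $m$ and $\Delta$ are coprime.
\end{proof}

\subsection{An island with both signs contains two sets that few edges leave.}

\begin{lemma}\label{lem:twosigns}
For an admissible pair, an island $I$ with vertices of both signs contains disjoint nonempty sets $A$ and $C$, each of a single sign, such that
\[ d(A)+d(C)\le 2q+2d(I). \]
\end{lemma}

\begin{proof}
We work in $G_Q$, where the vertices of $I$ appear as labels. For a nonempty $L\subset I$, let $G(L)$ consist of all $q$ vertices and those edges with both labels in $I$ and at least one in $L$. An end labeled in $I$ is \textbf{loose} if the other end of its edge is labeled outside $I$. Let $\ell(L)$ count the loose ends labeled in $L$, so that $\ell(I)=d(I)$.

The set $L$ cuts $k$ into $|L|$ arcs. An \textbf{$L$-type} $\sigma$ is a choice of orientation for each of them. Color $\bdry Q$ black where it runs with $\sigma$ and white where it runs against $\sigma$. Along $\bdry Q$ the color changes from black to white exactly at the labels that are sinks of $\sigma$, and from white to black exactly at the sources. Let $\mu(\sigma)$ be the number of monochromatic disk faces of $G(L)$. Call $\sigma$ \textbf{good} if
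\[ \mu(\sigma)+\ell(L)\le d(I)+2. \]

\smallskip\noindent\textbf{Step 1.} \emph{There is a good $I$-type.}

Let $F\subset\hP$ be the union of $[I]$ with its faces that miss $\infty$. It is contractible and meets $N$ only in the vertices of $I$. So $H_1(N\cup F)=\Z^{|I|}$, with one generator for each arc of $k$ cut off by $I$. By admissibility $F$ contains no closed curve of $P\cap Q$. Each disk face $f$ of $G(I)$ is thus a $2$-cell attached to $N\cup F$, and the class $r_f$ of its boundary is the signed count of the arcs along which its corners run. Attaching any set of these cells gives a polyhedron in $S^3$, so Lemma~\ref{lem:odd} applies to the vectors $r_f$.

Orient each arc according to the sign of its entry in the resulting vector $w$. For a monochromatic face $f$, all passages along arcs contribute nonzero integers of the same sign to $r_f\cdot w$. Since $|r_f\cdot w|\le1$, the face has only one corner, and so contains a monogon of $G_Q$. Hence $\mu\le2$, as required.

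\smallskip\noindent\textbf{Step 2.} \emph{The lemma holds if this type has no sink.}

In this case the type is an orientation of $k$, and each circle of $\bdry Q$ has a single color. Let $A$ and $C$ be the sets of positive and negative vertices of $I$, and let $t$ be the number of edges between them. By the parity rule, these are exactly the edges of $G(I)$ whose ends have the same color. With the $q$ vertices they form a graph having at least $t-q+2$ disk faces. Each is monochromatic, so contains no other edge of $G(I)$, and is a face of $G(I)$. Thus $t\le q$, and $d(A)+d(C)=2t+d(I)\le2q+d(I)$.

\smallskip\noindent\textbf{Step 3.} \emph{The lemma holds if some good type has a sink.}

Choose a good $L$-type $\sigma$ with a sink and with $|L|$ minimal. Let $A$ be its set of sinks and $C$ its set of sources. These alternate along $k$, so $|A|=|C|<|L|$. We claim that every disk face $f$ of $G(C)$ contains one of the following:
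\begin{enumerate}
\item[(i)] a loose end labeled in $A$;
\item[(ii)] an edge with both labels in $A$;
\item[(iii)] a monochromatic disk face of $G(L)$.
\end{enumerate}
Indeed, each side of $f$ begins or ends at a source, so it is preceded by white or followed by black. All changes from black to white therefore occur inside corners, at ends labeled in $A$. If (i) and (ii) fail, these ends belong to distinct edges of $G(L)$, which are chords of $f$. Lemma~\ref{lem:chord} gives a monochromatic piece. It is a union of disk faces of $G(L)$, so (iii) holds.

Each arc of $k$ cut off by $C$ contains one element of $A$. Orient the arc so that it crosses $\hP$ positively there, and call the resulting $C$-type $\sigma'$. By the parity rule, the two ends of an edge as in (ii) have different $\sigma'$-colors. So each $\sigma'$-monochromatic disk face of $G(C)$ satisfies (i) or (iii), and
\[ \mu(\sigma')+\ell(C)\le\mu(\sigma)+\ell(A)+\ell(C)\le d(I)+2. \]
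Thus $\sigma'$ is good. By minimality it has no sink, which means that all vertices of $A$ have the same sign. Reversing $\sigma$ exchanges $A$ and $C$, so the same is true of $C$.

Finally let $t_A$ and $t_C$ count the edges with both labels in $A$, respectively in $C$. Counting ends gives $2t_A+d(A)=\Delta q|A|=2t_C+d(C)$. The graph $G(C)$ has $t_C+d(C)-\ell(C)$ edges, so Euler's formula and the claim give
\[ t_C+d(C)-\ell(C)-q+2\le\ell(A)+t_A+\mu(\sigma). \]
Therefore
\[ \tfrac12\bigl(d(A)+d(C)\bigr)=t_C-t_A+d(C)\le q-2+\mu(\sigma)+\ell(A)+\ell(C)\le q+d(I). \qedhere \]
\end{proof}

\subsection{Non-integral surgery creates no new summing spheres.}

\begin{lemma}\label{lem:none}
There is no admissible pair.
\end{lemma}

\begin{proof}
Suppose there is one. An innermost component of $G_P$ is an island with $d=0$, so we may choose a smallest island $I$ with $d(I)<q$. It has both signs by Lemma~\ref{lem:onesign}, so Lemma~\ref{lem:twosigns} provides $A,C\subset I$. Passing to components does not increase $d$, so we may assume that $A$ and $C$ are connected. They cannot enclose each other; say $A$ does not enclose $C$.

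Let $X$ be $A$ or $C$, and let $X^\circ\subset I$ be the set of vertices it encloses. If $X^\circ$ is empty, then $d(X)\ge2q$ by Lemma~\ref{lem:onesign}. Suppose it is not empty. Every vertex of $X^\circ$ is joined to $X$ by a path in $[I]$. It follows that $X\cup X^\circ$ is connected and that no component of $X^\circ$ encloses another. So $X\cup X^\circ$ and the components of $X^\circ$ are islands, and $d(X^\circ)\ge q$ by the choice of $I$. Every edge leaving $X^\circ$ ends in $X$, whence
\[ d(X)=d(X^\circ)+d(X\cup X^\circ)\ge q+d(X\cup X^\circ). \]
The last term is at least $q$ unless $X\cup X^\circ=I$, which can happen only for $X=C$.

In all cases $d(A)\ge2q$ and $d(C)\ge q+d(I)$. Since $q>d(I)$, this contradicts $d(A)+d(C)\le2q+2d(I)$.
\end{proof}

\begin{prop}\label{prop:surgery}
Let $J\cup k\subset S^3$ be a non-split two-component link with $J$ unknotted. Let $Y$ be the result of a non-integral surgery on $k$, with core $k^*$. Then any sphere in $Y$ that meets $J$ transversely in at most two points can be moved off $k^*$ by an isotopy of $Y$ fixing $J$.
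\end{prop}

\begin{proof}
Isotope the sphere $\hQ$, fixing $J$, to minimize $q=|\hQ\cap k^*|$, and suppose that $q>0$. Choose a disk $D\subset S^3$ bounded by $J$ with $|D\cap k|$ minimal. This number is positive because the link is not split. Make $D\cap E$ and $Q$ transverse, with their boundaries meeting minimally on $\bdry E$. Let $D'$ be a nearby parallel copy of $D$ with $D\cap D'=J$, and put $\hP=D\cup D'$.

An edge of $G_P$ that meets $J$ joins a vertex in $D$ to its copy in $D'$, so it is not a loop. The boundary of a monogon of $G_P$ therefore misses $J$. So does its interior, since both $D$ and $D'$ contain vertices. Pushing $k^*$ across the monogon would then reduce $q$. Hence $G_P$ has no monogon.

If a monogon of $G_Q$ missed $J$, pushing $k$ across it would reduce $|k\cap\hP|$, and so one of $|k\cap D|$ and $|k\cap D'|$. Thus each closed monogon of $G_Q$ contains a point of $J\cap\hQ$. Distinct monogons are disjoint because $q\ge2$, so there are at most two.

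Now forget $J$. If a closed curve of $P\cap Q$ bounds a disk in $P$, compress $\hQ$ along an innermost such disk. If one of the two resulting spheres has no vertices, keep the other, whose graph is still $G_Q$. Otherwise keep one that inherits at most one monogon of $G_Q$. It has only one new face, so it has at most two monogons. The graph $G_P$ can only lose edges, and it gains no monogon, as a new one would contain an old one. Repeating this gives an admissible pair, contrary to Lemma~\ref{lem:none}.
\end{proof}

\end{document}
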